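\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\uL}{\underline{L}}
\newcommand{\oL}{\overline{L}}
\newcommand{\uR}{\underline{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Spreading speeds of KPP fronts with distributed delay\\ in environments with arbitrarily many shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spreading speed for KPP equations with a distributed time-delay in shifting environments, with no monotonicity assumption on the environment. For the class studied by Lam and Yu, we remove their monotonicity conditions and their conditions at infinity, and find the optimal upper and lower bounds for the speed. This gives a necessary and sufficient condition for the limits of the growth rates along rays to determine it. We then compute the exact speed from a Hamiltonian, needed on almost every ray, and an obstacle, needed on every ray. The result covers countably many non-monotone profiles with a possibly dense set of shifting speeds, as well as periodic and almost periodic backgrounds. It also proves a control formula conjectured by Lam, Nadin and Yu. The proof uses a dominating path in place of a comparison principle for viscosity solutions.
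\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of non-negative solutions of
\begin{equation}\label{model}
\begin{cases}
\partial_t u=\partial_{xx}u+f_1(t,x,u)+\Gamma*[f_2(\cdot,\cdot,u)] &\text{in }(0,\infty)\times\R,\\
u=\phi &\text{on }[-\tau_0,0]\times\R,
\end{cases}
\end{equation}
where $(\Gamma*g)(t,x)=\int_0^{\tau_0}\int_\R\Gamma(\tau,y)g(t-\tau,x-y)\,dy\,d\tau$. The nonlocal term models births followed by a juvenile stage of length $\tau$ and displacement $y$. The case $f_2\equiv0$ includes the Fisher-KPP equation
\begin{equation}\label{kpp}
\partial_tu=\partial_{xx}u+u(r(t,x)-u).
\end{equation}

\begin{definition}
Let $\mu\in(0,\infty]$. A bounded Borel function $\phi\ge0$ satisfies (IC$_\mu$) if $-\frac1x\log\phi(t,x)\to\mu$ as $x\to+\infty$, uniformly in $t\in[-\tau_0,0]$. Compactly supported data satisfy (IC$_\infty$).
\end{definition}

The upper and lower spreading speeds of $u$ are
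\begin{align*}
\overline c(u)&=\inf\Big\{c>0:\ \lim_{t\to\infty}\sup_{x\ge ct}u(t,x)=0\Big\},\\
\underline c(u)&=\sup\Big\{c>0:\ \liminf_{t\to\infty}\inf_{c't\le x\le ct}u(t,x)>0\text{ for all }c'\in(0,c)\Big\},
\end{align*}
with $\sup\emptyset=0$. When they agree, the common value is the spreading speed.

\subsection{Hamilton-Jacobi equations and least action}

Freidlin \cite{F} located KPP fronts by a least action principle for the exponential decay rate of $u$. Evans and Souganidis \cite{ES} identified this rate with the viscosity solution of a Hamilton-Jacobi equation. By combining their method with homogenization, Berestycki and Nadin \cite{BN} bounded $\underline c$ and $\overline c$ in very general media, and showed that the bounds agree in almost periodic ones. In general the two speeds can differ \cite{GGN}.

The viscosity approach rests on a comparison principle for the limiting equation. In a shifting environment the Hamiltonian is discontinuous along the rays $x=c_jt$, where $c_j$ are the shifting speeds. The available comparison principles then restrict both the number and the type of the discontinuities.

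\subsection{Earlier results on shifting environments}

Write $a=\partial_uf_1(\cdot,\cdot,0)$ and $b=\partial_uf_2(\cdot,\cdot,0)$, extended by zero to $\R^2$, and set
\[
R_1(s)=\limsup_{t\to\infty,\ x/t\to s}a(t,x),\qquad \uR_1(s)=\liminf_{t\to\infty,\ x/t\to s}a(t,x).
\]
Define $R_2,\uR_2$ from $b$ in the same way, and put $R=(R_1,R_2)$, $\uR=(\uR_1,\uR_2)$. The $R_i$ are upper semicontinuous and the $\uR_i$ are lower semicontinuous. Lam and Yu \cite[Theorems 1 and 2]{LY} proved that \eqref{model} has a spreading speed, determined by $R$, $\Gamma$ and $\mu$, if
\begin{equation}\label{ae}
R=\uR\ \text{ a.e. in }(0,\infty),\qquad \uR_1+\uR_2>0\ \text{ everywhere in }(0,\infty),
\end{equation}
and two further restrictions are met. First, $R$ must satisfy one of three monotonicity conditions (H4)(i)--(iii). Second, for $\mu=\infty$, one of three conditions (H6), (H6$'$), (H6$''$) must hold; these concern the behavior of $R$ at infinity and the support of $\Gamma$.

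Without monotonicity, a moving patch of bounded width can lock the front or pull it from afar \cite{HS}. Giletti, Girardin and Matano \cite{GGM} computed the speed for \eqref{kpp} with one piecewise constant patch, and also studied a patch of oscillating speed. The most general result known to us is due to Lam, Nadin and Yu \cite{LNY}, who use the flux-limited solutions of Imbert and Monneau \cite{IM}. For $f_2\equiv0$ and compactly supported data, they allow finitely many rays near which $a$ is asymptotic to a profile $g_j(x-c_jt)$. They keep \eqref{ae}, and local monotonicity on all other rays. They also conjecture a control formula for the decay rate. Recently Jin and Wang \cite{JW} treated one shift between two time-periodic habitats, for $f_2\equiv0$ and a growth rate lying between its two limits. See \cite{LWY} for a survey.

\subsection{Main results}

Throughout, $\phi$ satisfies (IC$_\mu$) for some $\mu\in(0,\infty]$, and the following hold.
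\begin{enumerate}
\item[(A1)] The $f_i$ are Borel, vanish and are differentiable at $u=0$, and are Lipschitz in $u$ on bounded sets, uniformly in $(t,x)$. Moreover $f_1\le au$ and $0\le f_2\le bu$. For each $\eta>0$ there is $\delta_\eta>0$ such that $f_1\ge(a-\eta)u$ and $f_2\ge(b-\eta)u$ for $0\le u\le\delta_\eta$.
\item[(A2)] $\Gamma$ is a probability density on $[0,\tau_0]\times\R$, and $\iint\Gamma e^{py}\,dy\,d\tau<\infty$ for all $p\in\R$.
\item[(A3)] $u$ is a bounded non-negative mild solution of \eqref{model}, and $\liminf_{t\to\infty}u(t,0)>0$.
\end{enumerate}
These are weaker forms of (H1), (H3) and (H5) in \cite{LY}, together with the boundedness for which (H2) is used there. Under (H5) one may take $c'=0$ in the definition of $\underline c$. We do not assume that $f_2$ is monotone in $u$.

For $\alpha\in\R$ and $\beta\ge0$, let $\lambda_{\alpha,\beta}(p)$ be the unique real root of
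\begin{equation}\label{char}
\lambda=p^2+\alpha+\beta\iint\Gamma(\tau,y)e^{py-\lambda\tau}\,dy\,d\tau,
\end{equation}
and let $L_{\alpha,\beta}(v)=\max_p\{pv-\lambda_{\alpha,\beta}(p)\}$. The function $\lambda_{\alpha,\beta}(p)\ge p^2+\alpha$ is convex in $p$ and non-decreasing in $\alpha,\beta$. Both functions are continuous in all their arguments.

\begin{definition}\label{def:adm}
Given functions $H(s,p)$ and $\ell(s)$, a locally Lipschitz $\sigma:[0,\infty)\to[0,\infty)$ is \emph{$(H,\ell)$-admissible} if $\sigma(0)=0$, $\limsup_{s\to\infty}\sigma(s)/s\le\mu$, and
\[
\sigma-s\sigma'+H(s,\sigma')\le0\ \text{ a.e. in }\{\sigma>0\},\qquad \sigma\le\ell\ \text{ everywhere in }\{\sigma>0\}.
\]
Let $c^\mu[H,\ell]$ be the infimum of those $c\ge0$ for which some non-decreasing admissible function is positive on $(c,\infty)$. For a function $L(s,v)$, ``$L$-admissible'' and $c^\mu[L]$ refer to $H(s,p)=\sup_v\{pv-L(s,v)\}$ and $\ell(s)=L(s,s)$.
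\end{definition}

Our first result says exactly what remains of the theorems of \cite{LY} under \eqref{ae} alone. Put
\[
H_0(s,p)=\lambda_{R(s)}(p),\qquad \ell_0(s)=L_{R(s)}(s),\qquad c_-=c^\mu[H_0,+\infty],\qquad c_+=c^\mu[H_0,\ell_0].
\]

\begin{theorem}\label{thm:R}
Let $\mu\in(0,\infty]$ and assume \eqref{ae}.
\begin{enumerate}
\item[\rm(a)] $c_-\le\underline c(u)\le\overline c(u)\le c_+$.
\item[\rm(b)] We have $c_-=c_+$ provided that
\begin{equation}\label{nopeak}
(R_1+R_2)(s)=\operatorname*{ess\,lim\,sup}_{s'\to s}\,(R_1+R_2)(s')\quad\text{for every }s>0.
\end{equation}
\item[\rm(c)] There is a problem \eqref{model} satisfying {\rm(A1)--(A3)} and \eqref{ae}, with the same $\Gamma$, $\mu$ and $R|_{(0,\infty)}$, whose solution has $\underline c=c_-$ and $\overline c=c_+$.
\end{enumerate}
Hence all environments with a given $R$ have a spreading speed if and only if $c_-=c_+$.
\end{theorem}

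\begin{remark}
Each of (H4)(i)--(iii) in \cite{LY} makes $h=R_1+R_2$ locally monotone, so that $\liminf h(s')\ge h(s)$ as $s'\to s$ from at least one side. This implies \eqref{nopeak}. Thus Theorem \ref{thm:R} contains \cite[Theorems 1 and 2]{LY}, and shows that (H6)--(H6$''$) are unnecessary.
\end{remark}

To find the speed when $c_-<c_+$, or when \eqref{ae} fails, we take limits of solutions of the linearized equation instead of limits of its coefficients. For $0\le\eta<1$ consider
\begin{equation}\label{lin}
\partial_tz=\partial_{xx}z+(a-\eta)z+\Gamma_\eta*[(b-\eta)_+z],\qquad \Gamma_\eta=\Gamma\,\mathbf 1_{\{\eta|y|\le1\}}.
\end{equation}
For $P=(t_0,x_0)$, let $z^\eta_P$ vanish for $t<t_0$, equal $\mathbf 1_{[x_0-1,x_0+1]}$ at $t=t_0$, and solve \eqref{lin} for $t>t_0$. Write $z_P=z_P^0$. Define $Z_{t_0}$ like $z_P$, but with the value $1$ on all of $\R$ at $t=t_0$. For $Q$ later than $P$, take the half-relaxed limits \cite{BP}
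\[
d_*(P,Q)=\liminf_{\substack{\ep\to0\\ (P',Q')\to(P,Q)}}-\ep\log z_{P'/\ep}(Q'/\ep),\qquad
d^*(P,Q)=\inf_{\eta>0}\limsup_{\substack{\ep\to0\\ (P',Q')\to(P,Q)}}-\ep\log z^\eta_{P'/\ep}(Q'/\ep).
\]
The lower and upper costs of moving with velocity $v$ near the ray $x=st$ are
\[
\uL(s,v)=\liminf_{\substack{h\to0^+\\ (s',v')\to(s,v)}}\frac{d_*((1,s'),(1+h,s'+hv'))}{h},\qquad
\oL(s,v)=\limsup_{h\to0^+}\frac{d^*((1,s),(1+h,s+hv))}{h}.
\]
The function $\uL$ is lower semicontinuous. We show in Section \ref{sec:lag} that in every environment
\begin{equation}\label{sandwich}
L_{R(s)}(v)\le\uL(s,v)\le\oL(s,v)\le L_{\uR(s)}(v).
\end{equation}
We will use the following conditions.
\begin{enumerate}
\item[(A4)] For each $s>0$ there is $T>0$ with $\liminf_{t\to\infty,\,x/t\to s}Z_{t-T}(t,x)>1$.
\item[(A5)] Either $\mu<\infty$, or there is $K_0$ such that $R_2(s)\le K_0\uR_2(s)$ for a.e. large $s$.
\item[(A6)] $\uL(s,\cdot)=\oL(s,\cdot)$ for almost every $s>0$, and $\uL(s,s)=\oL(s,s)$ for every $s>0$.
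\end{enumerate}
Condition (A4) says that $0$ is unstable along each ray. It holds if $\uR_1+\uR_2>0$ (Lemma \ref{lem:persist}), and also if $a$ is bounded below by a periodic function of $t$ with positive mean. Condition (A5) holds if $R_2=\uR_2$ a.e., if $\inf_{t>0}b>0$, or if $f_2\equiv0$. Concrete criteria for (A6) are given in Theorem \ref{thm:profile}.

For an absolutely continuous path $\gamma:[0,1]\to[0,\infty)$, put
\begin{equation}\label{J}
J(\gamma)=\max\Big\{\mu\gamma(0)+\int_0^1g\,dt,\ \sup_{0\le\theta\le1}\int_\theta^1g\,dt\Big\},\qquad g(t)=\uL\Big(\frac{\gamma(t)}t,\dot\gamma(t)\Big)\mathbf 1_{\{\gamma(t)>0\}},
\end{equation}
with the convention $\infty\cdot0=0$.

\begin{theorem}\label{thm:main}
Assume {\rm(A5)}.
\begin{enumerate}
\item[\rm(a)] $\overline c(u)\le c^\mu[\uL]$. If {\rm(A4)} holds, then $\underline c(u)\ge c^\mu[\oL]$.
\item[\rm(b)] If {\rm(A6)} holds, then $-\frac1t\log u(t,st)\to\rho(s)$ as $t\to\infty$, locally uniformly in $s\ge0$. Here $\rho$ is the largest $\uL$-admissible function, and
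\begin{equation}\label{control}
\rho(s)=\min\{J(\gamma):\gamma(1)=s\}.
\end{equation}
\item[\rm(c)] If {\rm(A4)} and {\rm(A6)} hold, then $u$ has the spreading speed $c^\mu[\uL]=\max\{s:\rho(s)=0\}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:R}(c) shows that the second half of (A6) cannot be required only for a.e.\ $s$. Indeed $c_-<c_+$ if $R_2\equiv0$ and $R_1\equiv1$ except at one point $c_1>2$, where $R_1(c_1)>c_1^2/4$. We do not claim that (A5) or (A6) is necessary for a given solution to have a speed.

\subsection{Formulas for the spreading speed}

A \emph{pair} $\tilde\pi=(\tilde a,\tilde b)$ consists of two bounded Borel functions on $\R^2$ with $\tilde b\ge0$. We call $\tilde\pi$ a \emph{profile at $s$} if $|a-\tilde a|+|b-\tilde b|\to0$ as $t\to\infty$ and $x/t\to s$.

\begin{definition}\label{def:rec}
Let $W$ be $\R^2$ or a line $\R(1,s)$. The pair $\tilde\pi$ is \emph{$W$-recurrent} in either of two cases:
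\begin{enumerate}
\item[(i)] $\tilde\pi$ is invariant under translations by a lattice that spans $W$;
\item[(ii)] for each $\delta>0$ the set $\{E\in W:\|\tilde\pi(\cdot+E)-\tilde\pi\|_\infty\le\delta\}$ is relatively dense in $W$, and either $\inf\tilde b>0$, or $\tilde b\equiv0$ and $f_2\equiv0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:profile}
Suppose that almost every $s>0$ has an $\R^2$-recurrent profile. Suppose also that every $s>0$ either has an $\R(1,s)$-recurrent profile, or is a limit of points $s_n$ with $\uR(s_n)\to R(s)$. Then {\rm(A6)} holds. The functions $H,\ell$ associated with $\uL$ have the following values.
\begin{enumerate}
\item[\rm(a)] $H(s,\cdot)=H_0(s,\cdot)$ if $\uR(s)=R(s)$, and $\ell(s)=\ell_0(s)$ if $\uR(s_n)\to R(s)$ for some $s_n\to s$.
\item[\rm(b)] If $s$ has a profile $(\alpha(x-st),\beta(x-st))$, then $-\ell(s)$ is the infimum of those $\lambda$ for which some positive $\varphi\in W^{2,\infty}_{\rm loc}(\R)$ satisfies
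\begin{equation}\label{eig}
\varphi''+s\varphi'+\alpha\varphi+\iint\Gamma(\tau,y)e^{-\lambda\tau}(\beta\varphi)(\cdot-y+s\tau)\,dy\,d\tau\le\lambda\varphi\quad\text{a.e. in }\R.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sum}
Let $c_1,c_2,\dots$ be any distinct real numbers. Assume {\rm(A4)}, and that for $t>0$
\[
a=\sum_j\alpha_j(x-c_jt),\qquad b=\sum_j\beta_j(x-c_jt),\qquad \beta_j\ge0,\qquad \sum_j(\sup|\alpha_j|+\sup\beta_j)<\infty.
\]
If all $\alpha_j,\beta_j$ have limits at $\pm\infty$, then for every $\mu\in(0,\infty]$ the spreading speed exists and equals $c^\mu[H_0,\ell]$, where $\ell=\ell_0$ off $\{c_j\}$ and $\ell(c_j)$ is given by \eqref{eig}. If $f_2\equiv0$ or $\inf_{t>0}b>0$, the speed still exists when each $\alpha_j,\beta_j$ is only asymptotic at each end to an almost periodic function.
\end{corollary}

With delay, even one shift can fall outside \cite{LY}: this happens if $\alpha_1$ increases and $\beta_1$ decreases. Under \eqref{ae}, all the speeds above are found by shooting with a single ordinary differential equation. Let
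\[
p_-(s,\sigma)=\min\{p\ge0:\ sp-H_0(s,p)\ge\sigma\},\qquad \min\emptyset=+\infty .
\]

\begin{theorem}\label{thm:ode}
Assume \eqref{ae}. For each $c\ge0$ the equation $\sigma(s)=\int_c^sp_-(r,\sigma(r))\,dr$ has a smallest solution $\sigma_c:[c,\infty)\to[0,\infty]$. For any $\ell$,
\[
c^\mu[H_0,\ell]=\inf\Big\{c\ge0:\ \sigma_c\text{ is finite},\ \ \sigma_c\le\ell\text{ on }(c,\infty),\ \ \limsup_{s\to\infty}\frac{\sigma_c(s)}s\le\mu\Big\}.
\]
\end{theorem}

\subsection{The Fisher-KPP equation}

For \eqref{kpp}, the equation in Theorem \ref{thm:ode} reads
\begin{equation}\label{odekpp}
\sigma'=\frac s2-\sqrt{\frac{s^2}4-R_1(s)-\sigma},\qquad\sigma(c)=0.
\end{equation}
At a ray with profile $\alpha(x-st)$, the substitution $\varphi\mapsto e^{-s\xi/2}\varphi$ in \eqref{eig} gives $\ell(s)=s^2/4-\lambda_1(\alpha)$, where $\lambda_1(\alpha)=\inf\{\lambda:\varphi''+\alpha\varphi\le\lambda\varphi\text{ for some }\varphi>0\}$.

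\begin{remark}
The proof of Proposition \ref{prop:calib} shows that $J$ depends only on $\uL(s,\cdot)$ for a.e.\ $s$ and on the values $\uL(s,s)$. The minimum in \eqref{control} is also unchanged if $g$ is given any non-positive constant value on $\{\gamma=0\}$. In the environments of \cite{LNY} we may therefore use the running cost $v^2/4-R_1(s)$, with $R_1(c_j)$ replaced by $\lambda_1(g_j)$. After reversing time, \eqref{control} with $\mu=\infty$ is then the formula for $t\rho(x/t)$ conjectured in \cite{LNY}.
\end{remark}

For finitely many shifts, \eqref{odekpp} can be solved in closed form.

\begin{theorem}\label{thm:kpp}
Let $0=c_0<c_1<\dots<c_n<c_{n+1}=\infty$, and let $r=\sum_{j=1}^ng_j(x-c_jt)$, where the $g_j$ are bounded and have limits at $\pm\infty$, and $\inf r>0$. Let $r_j$ be the value of $R_1$ on $(c_j,c_{j+1})$, and $\Lambda_j=\lambda_1(g_j-g_j(+\infty)+r_j)$. Define $p_n=\mu$ and
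\[
p_{j-1}=\frac{c_j}2-\sqrt{\max\Big\{\Lambda_j,\ r_j+\Big(\frac{c_j}2-p_j\Big)_+^2\Big\}-r_{j-1}},\qquad j=n,\dots,1.
\]
Let $v_j=+\infty$ if $p_j\le0$, $v_j=p_j+r_j/p_j$ if $0<p_j<\sqrt{r_j}$, and $v_j=2\sqrt{r_j}$ otherwise. Then every non-zero solution of \eqref{kpp} with data satisfying {\rm(IC$_\mu$)} has the spreading speed
\[
\min\big\{\max\{c_j,v_j\}:\ 0\le j\le n,\ v_j<c_{j+1}\big\}.
\]
\end{theorem}

For $n=1$ this gives the one-shift formulas of \cite{LY} (where $\Lambda_1=r_1$) and of \cite{GGM,LNY} (where $\mu=\infty$).

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline and preliminary estimates}

Define
\[
\rho_*(s)=\liminf_{t\to\infty,\ x/t\to s}-\frac1t\log u(t,x),\qquad \rho^*(s)=\limsup_{t\to\infty,\ x/t\to s}-\frac1t\log u(t,x),
\]
so that $0\le\rho_*\le\rho^*$. We show that $\rho^*$ is $\oL$-admissible (Proposition \ref{prop:adm}), that $\rho_*(s)\ge J(\gamma)$ for some path $\gamma$ ending at $s$ (Proposition \ref{prop:path}), and that $J(\gamma)\ge\sigma(s)$ for every $\uL$-admissible $\sigma$ (Proposition \ref{prop:calib}). Under (A6) these give $\rho^*\le\rho_*$.

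The second step is a large deviation bound in the spirit of \cite{F}; see \cite{Z} for a related splitting of KPP solutions into unit cells. The third uses the fact that a path can spend time on a null set of rays only by moving along them. For a single interface this is familiar from control theory \cite{BC}. The results of Section \ref{sec:lag}, which we use twice, rest only on the linear estimates that follow.

We write $(T,X)=Q-P$ for $P=(t_0,x_0)$ and $Q=(t,x)$, and
\[
m[z](t,x)=\inf_{|y-x|\le1}z(t,y).
\]
Let $A$ be a constant with $A\ge1+\sup|a|+\sup b$ and $f_1\ge-Au$ on the range of $u$. Let $G_t$ be the heat semigroup multiplied by $e^{-At}$. The linearized equation is understood as
\begin{equation}\label{duhamel}
z(t)=G_{t-r}z(r)+\int_r^tG_{t-\theta}\big[(a+A)z+\Gamma*(bz)\big](\theta)\,d\theta,\qquad r<t.
\end{equation}
A supersolution is a non-negative function satisfying \eqref{duhamel} with $\ge$. Each $z_P$ is a supersolution on $\R^2$, and so are sums and integrals of supersolutions. Since Picard iteration for \eqref{duhamel} is monotone, every supersolution $\psi$ satisfies
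\begin{equation}\label{super}
\psi\ge m[\psi](P)\,z_P\qquad\text{for all }P.
\end{equation}

The next lemma is proved in Appendix \ref{app}. Like \eqref{super}, it applies to any pair and any kernel between $0$ and $\Gamma$, and hence to $z_P^\eta$. Its constants depend only on $\Gamma$, $\tau_0$, a bound for the pairs, and $K$ where indicated.

\begin{lemma}\label{lem:lin}
Let $T\ge0$ and $K\ge0$.
\begin{enumerate}
\item[\rm(i)] $z_P(Q)\le C_Ke^{C_KT-K|X|}$.
\item[\rm(ii)] $m[z_P](Q)\ge e^{-C(T+X^2/T)}$ if $T\ge1$, and $z_P(Q)\ge1/C$ if $T\le\tau_0$ and $|X|\le1$.
\item[\rm(iii)] $z_P(t,x)\le C_K\int_\R e^{-K|y-x|}\,m[z_P](t+1,y)\,dy$.
\item[\rm(iv)] If $(a,b)\le(\tilde a,\tilde b)$ on $[t_0,t]\times[x_0-Y,x_0+Y]$, then $z_P(Q)\le\tilde z_P(Q)+Ce^{CT-Y}$.
\item[\rm(v)] For a solution starting at $t_0$ from data in $[0,1]$, changing the pair by $\delta$ in $L^\infty$ and the kernel by $\delta$ in $L^1$ changes its value at $Q$ by at most $C\delta e^{CT}$.
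\end{enumerate}
\end{lemma}

The functions $d_*$ and $d^*$ are homogeneous of degree one, and $d_*$ is lower semicontinuous. By \eqref{super}, $d^*$ satisfies the triangle inequality. By (i) and (ii),
\begin{equation}\label{dbound}
T\,\Theta(|X|/T)\le d_*(P,Q)\le d^*(P,Q)\le C(T+X^2/T),
\end{equation}
where $\Theta(v)=\sup_{K\ge0}(Kv-C_K)\ge-C_0$ is superlinear.

The following lemma replaces the comparison principle, which \eqref{model} may lack.

\begin{lemma}\label{lem:small}
For each $\eta\in(0,1)$ there is $\kappa_\eta>0$ with the following property. Let $t_0\ge\tau_0+2$. Suppose that $z$ vanishes for $t<t_0$, solves \eqref{lin} for $t>t_0$, and satisfies $0\le z(t_0,\cdot)\le u(t_0,\cdot)$. If $z\le\kappa_\eta$ for $t\le t_1$, then $z\le u$ for $t_0\le t\le t_1$.
\end{lemma}

\begin{proof}
Both $u$ and $\partial_tu-\partial_{xx}u$ are bounded, so $u$ is a strong solution and is uniformly continuous for $t\ge1$. Also
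\begin{equation}\label{heat}
\partial_tu-\partial_{xx}u\ge-Au.
\end{equation}
Suppose $t\ge t_0$ and $u(t-\tau,x-y)\ge\delta_\eta$ for some $\tau\in[0,\tau_0]$ and $|y|\le1/\eta$. For a fixed small $r$, we then have $u(t-\tau-r,\cdot)\ge\delta_\eta/2$ within distance $r$ of $x-y$. By \eqref{heat}, $u(t,x)\ge\kappa_\eta$ for some constant $\kappa_\eta\in(0,\delta_\eta)$. Hence, by (A1), $u$ satisfies \eqref{lin} with $\ge$ wherever $u<\kappa_\eta$, and in particular wherever $u<z$. By Kato's inequality, $D=(z-u)_+$ satisfies $\partial_tD-\partial_{xx}D\le C\sup_{t'\le t}\|D(t')\|_\infty$ on $(t_0,t_1)$. Gronwall's lemma gives $D=0$.
\end{proof}

\subsection{Lower bounds for the solution}

\begin{proposition}\label{prop:adm}
The restriction of $\rho^*$ to $[0,\infty)$ is $\oL$-admissible.
\end{proposition}

\begin{proof}
By (A3) and uniform continuity, $u(t,\cdot)\ge\delta$ on $[-\delta,\delta]$ for some $\delta>0$ and all large $t$. Using \eqref{heat} between the times $(1-h)t$ and $t$ gives $\rho^*(0)\le Ah$ for all $h\in(0,1)$, so $\rho^*(0)=0$. Using it from time $0$ gives $\rho^*(s)\le\mu s+A$ for $s>0$.

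Put $w^*(t,x)=t\rho^*(x/t)$. By \eqref{heat} again, $w^*(Q)\le w^*(P)+C(T+X^2/T)$ for $t>t_0>0$. Taking $P=(1,s)$ and $Q=(1+h)(1,s')$ with $h=|s-s'|$, we get
\[
\rho^*(s')\le\rho^*(s)+C(1+|s'|^2)|s-s'|.
\]
So $\rho^*$ is finite and locally Lipschitz.

Let $k>\rho^*(s)>0$, $P=(1,s)$ and $\eta\in(0,1)$. For small $\ep$, the function $e^{-k/\ep}z^\eta_{P/\ep}$ lies below $u$ at time $1/\ep$. If $2C_0h<\rho^*(s)$, it stays below $\kappa_\eta$ until time $(1+2h)/\ep$, by Lemma \ref{lem:lin}(i). By Lemma \ref{lem:small} it stays below $u$ as well. Letting $\ep\to0$, $k\to\rho^*(s)$ and $\eta\to0$, we obtain
\[
(1+h)\rho^*\Big(\frac{s+hv}{1+h}\Big)-\rho^*(s)\le d^*((1,s),(1+h,s+hv))\qquad\text{for all }v.
\]
Divide by $h$ and let $h\to0$. For $v=s$ this gives $\rho^*(s)\le\oL(s,s)$. If $\rho^*$ is differentiable at $s$, it gives $\rho^*(s)+(v-s)(\rho^*)'(s)\le\oL(s,v)$ for all $v$.
\end{proof}

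\begin{lemma}\label{lem:persist}
Suppose that {\rm(A4)} holds at $s>0$ and that $\rho^*$ has a local maximum at $s$, not necessarily strict. Then $\rho^*(s)=0$ and $\liminf_{t\to\infty,\,x/t\to s}u(t,x)\ge\kappa$ for some $\kappa>0$.

Suppose that $(a,b)\ge(\alpha,\beta)$ for large $t$ and $x/t$ near $s$, where $\alpha,\beta$ are constants with $\beta\ge0$ and $\alpha+\beta>0$. Then {\rm(A4)} holds at $s$, and $\kappa$ depends only on $\alpha,\beta,\Gamma,\tau_0,\sup u$ and the constants in {\rm(A1)}.
\end{lemma}

\begin{proof}
Choose $T,r>0$ and $\theta'>\theta>1$ such that $\rho^*\le\rho^*(s)$ on $[s-r,s+r]$, and $Z_{t-T}(t,x)\ge\theta'$ for large $t$ and $|x/t-s|\le r$. By Lemma \ref{lem:lin}(i) and (v), there are $Y$ and $\eta>0$ such that, for these $(t,x)$, the solution of \eqref{lin} starting from $\mathbf 1_{[x-Y,x+Y]}$ at time $t-T$ is at least $\theta$ at $(t,x)$. Up to time $t$ it is at most $e^{AT}$. With $\kappa=\kappa_\eta e^{-AT}$, Lemma \ref{lem:small} gives
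\[
u(t,x)\ge\theta\min\Big\{\kappa,\ \min_{|y-x|\le Y}u(t-T,y)\Big\}.
\]
Start from $|x/t-s|\le r/2$ and iterate this $\lfloor ht\rfloor$ times. If $h>0$ is small, all points $(t',x')$ visited satisfy $t/2\le t'\le t$ and $|x'/t'-s|\le r$. By compactness, $u\ge e^{-(\rho^*(s)+o(1))t}$ at all such points. Therefore
\[
u(t,x)\ge\min\big\{\kappa,\ e^{(h\log\theta-\rho^*(s)+o(1))t}\big\}.
\]
Thus $\rho^*(s)\le(\rho^*(s)-h\log\theta)_+$. This forces $\rho^*(s)=0$, and then $u(t,x)\ge\kappa$ for large $t$.

For the last statement, note that $\min_vL_{\alpha,\beta}(v)=-\lambda_{\alpha,\beta}(0)<0$. By Lemma \ref{lem:const} there are $T,v$ such that the solution for the constant pair $(\alpha,\beta)$ satisfies $\tilde z_P(P+T(1,v))\ge2$. Since $Z_{t_0}\ge z_P$, Lemma \ref{lem:lin}(iv) shows that the lower limit in (A4) is at least $2$. So $T,\theta,\theta',Y,\eta$ can be chosen with the stated dependence.
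\end{proof}

\subsection{A dominating path}

\begin{proposition}\label{prop:path}
For each $s\ge0$ there is an absolutely continuous $\gamma:[0,1]\to[0,\infty)$ with $\gamma(1)=s$ and $J(\gamma)\le\rho_*(s)$.
\end{proposition}

\begin{proof}
Choose $t_n\to\infty$ and $x_n/t_n\to s$ with $u(t_n,x_n)=e^{-(\rho_*(s)+o(1))t_n}$.

\emph{Step 1: decomposition into cells.} The function $u$ solves the linear equation with the bounded coefficients $\hat a=f_1(\cdot,\cdot,u)/u\le a$ and $\hat b=f_2(\cdot,\cdot,u)/u\in[0,b]$, which we set equal to $a,b$ where $u=0$. Let $S(t,r)$ be the solution operator of that equation, acting on bounded histories on $[-\tau_0,0]\times\R$ with the supremum norm. It is linear and positive, and it preserves bounded increasing limits. For $i\in\Z$ let $\chi_i$ be multiplication by $\mathbf 1_{[i,i+1)}(x)$. By Lemma \ref{lem:lin}(ii), comparison, and Lemma \ref{lem:lin}(i),
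\begin{equation}\label{step}
\|\chi_jS(t,r)\chi_i\|\le C\sup_{[t-\tau_0,t]\times[j,j+1]}z_{(r-\tau_0,i)}\le Ce^{C(t-r)-|j-i|}.
\end{equation}
Fix a power of two $N$. Put $S_l=S((l+1)t_n/N,\,lt_n/N)$ and $i_N=\lfloor x_n\rfloor$. Then
\[
u(t_n,x_n)\le\sum_{i_0,\dots,i_{N-1}\in\Z}\|\chi_{i_N}S_{N-1}\chi_{i_{N-1}}\cdots S_0\chi_{i_0}\phi\|.
\]
By \eqref{step}, the terms with $\sum_l|i_{l+1}-i_l|>Mt_n$ contribute $O(e^{(C-M/2)t_n})$, which is negligible for a large constant $M$. There are at most $(2Mt_n+1)^N$ other terms. One of them is therefore at least $e^{-(\rho_*(s)+o(1))t_n}$. Along a subsequence, its indices satisfy $i_l/t_n\to\gamma_N(l/N)$ for a function $\gamma_N$ that is affine between the points $l/N$, with $\gamma_N(1)=s$.

\emph{Step 2: one path for all partitions.} Let $0\le\theta_0<\dots<\theta_k=1$ be multiples of $1/N$. In the selected term, delete the cut-offs at all times other than the $\theta_jt_n$. By positivity this increases the term. The result is at most a product of $k$ norms as in \eqref{step}, times the norm of the cut-off history of $u$ at time $\theta_0t_n$. The last factor is bounded, and for $\theta_0=0$ it is controlled by (IC$_\mu$). Taking logarithms and letting $n\to\infty$, we find that $\gamma=\gamma_N$ satisfies
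\begin{equation}\label{partition}
\mu\gamma(0)_+\mathbf 1_{\{\theta_0=0\}}+\sum_{j<k}d_*\big((\theta_j,\gamma(\theta_j)),(\theta_{j+1},\gamma(\theta_{j+1}))\big)\le\rho_*(s).
\end{equation}
Using all the points $l/N$ and \eqref{dbound}, we get $\int_0^1\Theta(|\dot\gamma_N|)\,dt\le\rho_*(s)$. So the $\dot\gamma_N$ are uniformly integrable, and a subsequence of $\gamma_N$ converges uniformly to an absolutely continuous $\gamma$. By lower semicontinuity, $\gamma$ satisfies \eqref{partition} for all dyadic $\theta_j$, and then for all real $\theta_j$.

\emph{Step 3: integration.} Fix $\theta\in[0,1)$ and a small $h>0$. For $0<r<h$, apply \eqref{partition} to the points $\theta,\theta+r,\theta+r+h,\theta+r+2h,\dots,1$. The first and last terms of the sum are at least $-C_0h$. Averaging over $r$ gives
\[
\mu\gamma(0)_+\mathbf 1_{\{\theta=0\}}+\int_\theta^{1-h}\frac{d_*\big((t,\gamma(t)),(t+h,\gamma(t+h))\big)}h\,dt\le\rho_*(s)+2C_0h.
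\]
The integrand is at least $-C_0$. By homogeneity, its lower limit as $h\to0$ is at least $\uL(\gamma(t)/t,\dot\gamma(t))$ wherever $\gamma$ is differentiable. By Fatou's lemma,
\[
\mu\gamma(0)_+\mathbf 1_{\{\theta=0\}}+\int_\theta^1\uL(\gamma/t,\dot\gamma)\,dt\le\rho_*(s)\qquad\text{for all }\theta\in[0,1].
\]
If $\gamma$ has a zero, replace it by $0$ before its last zero. The resulting path is non-negative and has $J(\gamma)\le\rho_*(s)$.
\end{proof}

\subsection{Admissible functions along a path}

The next inequality is needed only for $\mu=\infty$. Its constant does not degenerate as $\beta\to0$.

\begin{lemma}\label{lem:double}
If $|\alpha|,|\alpha'|,\beta\le A$ and $0\le\beta'\le K\beta$, then $L_{\alpha,\beta}\le2L_{\alpha',\beta'}+C$ with $C=A(3+K^2)$.
\end{lemma}

\begin{proof}
Let $\lambda'=\lambda_{\alpha',\beta'}(p)$ and $I=\iint\Gamma e^{py-\lambda'\tau}$, so that $\lambda'=p^2+\alpha'+\beta'I$. Evaluate the right side of \eqref{char} at $(2\lambda'-C,2p)$. By Jensen's inequality it is at least
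\[
4p^2+\alpha+\beta I^2\ge2\lambda'-3A+\beta(I^2-2KI)\ge2\lambda'-C.
\]
Hence $\lambda_{\alpha,\beta}(2p)\ge2\lambda_{\alpha',\beta'}(p)-C$. Now take Legendre transforms.
\end{proof}

\begin{proposition}\label{prop:calib}
Assume {\rm(A5)}. If $\sigma$ is $\uL$-admissible and $\gamma:[0,1]\to[0,\infty)$ is absolutely continuous, then $\sigma(\gamma(1))\le J(\gamma)$.
\end{proposition}

\begin{proof}
We may assume $J(\gamma)<\infty$. The function $g$ in \eqref{J} is bounded below, so it is then integrable. Put $q(t)=\gamma(t)/t$ and $F(t)=t\sigma(q(t))$. Both are locally absolutely continuous on $(0,1]$. Choose a Borel null set $\mathcal N$ such that at each $s\in\{\sigma>0\}\setminus\mathcal N$ the function $\sigma$ is differentiable and
\begin{equation}\label{tangent}
\sigma(s)+(v-s)\sigma'(s)\le\uL(s,v)\qquad\text{for all }v.
\end{equation}
Include in $\mathcal N$ the exceptional null set of (A5), and let $E=\{t:q(t)\in\mathcal N\}$. The derivative of an absolutely continuous function vanishes a.e. on the preimage of a null set. Thus $\dot q=0$, that is $\dot\gamma=q$, a.e. in $E$. For a.e. $t$ with $F(t)>0$ we obtain
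\begin{equation}\label{Fprime}
\dot F=\sigma(q)+(\dot\gamma-q)\sigma'(q)\le g\ \text{ if }t\notin E,\qquad \dot F=\sigma(q)\le\uL(q,q)=g\ \text{ if }t\in E.
\end{equation}
If $F$ has a last zero $\theta\in(0,1]$, then $F(1)\le\int_\theta^1g\le J(\gamma)$. Otherwise $F(1)\le\liminf_{t\to0}F(t)+\int_0^1g$, and it suffices to show that $\liminf_{t\to0}F(t)\le\mu\gamma(0)$. For $\mu<\infty$ this follows from $\sigma(s)\le(\mu+\delta)s+C_\delta$, which holds for each $\delta>0$.

Let $\mu=\infty$. Then $\gamma(0)=0$. Suppose for contradiction that $F\ge\kappa>0$ on $(0,1]$. Then $q(t)\to\infty$ as $t\to0$. By \eqref{Fprime}, $g\ge\sigma(q)\ge\kappa/t$ a.e. in $E$, so
\[
M:=\int_E\frac{dt}t<\infty.
\]
For large $k$ choose $s_k\in[k,\infty)\setminus\mathcal N$ with $R_2(s_k)\ge\frac12\sup_{[k,\infty)\setminus\mathcal N}R_2$. Let $t_k$ be the first time at which $q=s_k$. Then $t_k\to0$, $\sigma(s_k)>0$, and $q>s_k$ on $(0,t_k)$. Define
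\[
F_k(t)=t\sigma(s_k)+(\gamma(t)-s_kt)\sigma'(s_k),
\]
so that $F_k(0)=0$ and $F_k(t_k)=F(t_k)\ge\kappa$. Almost everywhere in $E$ we have $\dot F_k=F_k/t$. On $(0,t_k)\setminus E$ we have $R_2(q)\le2K_0\uR_2(s_k)$ by (A5). There \eqref{tangent}, \eqref{sandwich} and Lemma \ref{lem:double} give
\[
\dot F_k\le\uL(s_k,\dot\gamma)\le L_{\uR(s_k)}(\dot\gamma)\le2L_{R(q)}(\dot\gamma)+C\le2g+C
\]
almost everywhere, with $C$ independent of $k$. The integrating factor $\exp(-\int_{E\cap(0,t)}dr/r)$ yields
\[
\kappa\le F_k(t_k)\le e^M\int_0^{t_k}(2|g|+C)\,dt\to0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:path} and \ref{prop:calib}, $\rho_*\ge\sigma$ for each $\uL$-admissible $\sigma$. Hence $\rho_*>0$ on $(c^\mu[\uL],\infty)$, and $u(t,st)\to0$ locally uniformly in that interval. For $0<p<\mu$, comparison with an exponential supersolution gives $u\le Ce^{Ct-px}$, which controls large $x/t$. Thus $\overline c(u)\le c^\mu[\uL]$.

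Assume (A4). By Lemma \ref{lem:persist}, $\rho^*$ has no positive local maximum in $(0,\infty)$. It is continuous and vanishes at $0$, so it is non-decreasing. Let $c$ be its last zero, which is finite by the exponential bound. Proposition \ref{prop:adm} gives $c\ge c^\mu[\oL]$. Every $s\in(0,c)$ is a local maximum point of $\rho^*$, so Lemma \ref{lem:persist} and compactness give $\underline c(u)\ge c$. This proves (a).

Under (A6), the $\uL$-admissible and the $\oL$-admissible functions are the same. Taking $\sigma=\rho^*$ gives $\rho^*(s)\le\inf_{\gamma(1)=s}J(\gamma)\le\rho_*(s)$, and the path of Proposition \ref{prop:path} attains the infimum. This proves (b). Under (A4) and (A6) we have $c^\mu[\uL]\le c\le\underline c(u)\le\overline c(u)\le c^\mu[\uL]$, which is (c).
\end{proof}

\section{Applications}

\subsection{The cost of motion in a recurrent environment}\label{sec:lag}

We compute $\uL$ and $\oL$ by a superadditivity argument of the kind used for fronts in random media (see e.g. \cite{NX}). For a pair $\tilde\pi$, with associated solutions $\tilde z_P$, define
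\[
\Lambda(\tilde\pi;v)=\limsup_{T\to\infty}\frac1T\sup_{P\in\R^2}\log m[\tilde z_P](P+Te_v),\qquad e_v=(1,v).
\]
This is non-decreasing in $\tilde\pi$, and $|\Lambda|\le C(1+v^2)$ by Lemma \ref{lem:lin}.

\begin{lemma}\label{lem:upper}
Let $|v|\le V$ and $\lambda>\Lambda(\tilde\pi;v)$. There is $C'$ such that $\tilde z_P(Q)\le C'e^{\lambda T+C_V|X-vT|}$ for all $P,Q$. The constant $C_V$ depends on $\tilde\pi$ only through its supremum norm, and not on $\lambda$. In particular $\Lambda(\tilde\pi;\cdot)$ is $C_V$-Lipschitz on $[-V,V]$.
\end{lemma}

\begin{proof}
We may assume $T\ge0$ and $\lambda\le\Lambda+1$. Let $T'=T+1+|X-vT|$. By \eqref{super} and Lemma \ref{lem:lin}(ii),
\[
e^{-C_V(T'-T)}\,m[\tilde z_P](Q)\le m[\tilde z_P](P+T'e_v)\le C'e^{\lambda T'}.
\]
After enlarging $C_V$, this is the bound for $m[\tilde z_P]$. Lemma \ref{lem:lin}(iii) with $K=C_V+1$ transfers it to $\tilde z_P$.
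\end{proof}

\begin{lemma}\label{lem:const}
For a constant pair $(\alpha,\beta)$ we have $\Lambda(v)=-L_{\alpha,\beta}(v)$. For a pair of the form $(\alpha(x-st),\beta(x-st))$, $\Lambda(s)$ is the infimum in Theorem \ref{thm:profile}{\rm(b)}.
\end{lemma}

\begin{proof}
For a constant pair, $\log m[\tilde z_0]$ is superadditive by \eqref{super}. So the upper limit defining $\Lambda$ is a limit, and $\Lambda$ is concave. Let $\lambda=\lambda_{\alpha,\beta}(p)$ and $\psi=e^{\lambda t-px}$, which is a solution. Then \eqref{super} gives $pv+\Lambda(v)\le\lambda$ for all $v$. Conversely, Lemma \ref{lem:lin}(ii) gives $\psi\le C\sum_{j\in\Z}e^{-pj}\tilde z_{(0,j)}$ for $0\le t\le\tau_0$, and by comparison for all $t\ge0$. At $x=0$ this reads
\[
e^{\lambda t}\le C\sum_je^{pj}\tilde z_0(t,j).
\]
For large $V$ the terms with $|j|>Vt$ are negligible, by Lemma \ref{lem:lin}(i). Estimate the others by Lemma \ref{lem:upper}, with $v$ in a finite and arbitrarily fine net of $[-V,V]$. This gives $\lambda\le\sup_v\{pv+\Lambda(v)\}$. So equality holds, and convex duality proves the first claim.

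For the second, if $\varphi$ satisfies \eqref{eig}, then $e^{\lambda t}\varphi(x-st)$ is a supersolution and \eqref{super} gives $\Lambda(s)\le\lambda$. Conversely, let $\lambda>\Lambda(s)$. By Lemma \ref{lem:upper} the integral $\int_\R e^{\lambda r}\tilde z_{re_s}\,dr$ converges. It has the form $e^{\lambda t}\varphi(x-st)$ with $0<\varphi(\xi)\le Ce^{C|\xi|}$. In the sense of distributions, the right side of \eqref{eig} exceeds the left by exactly $\mathbf 1_{[-1,1]}$. Hence $\varphi\in W^{2,\infty}_{\rm loc}$ and \eqref{eig} holds.
\end{proof}

Put $\tilde\pi^{\pm\delta}=(\tilde a\pm\delta,(\tilde b\pm\delta)_+)$, except that the second component is left equal to $0$ when $\tilde b\equiv0$ and $f_2\equiv0$.

\begin{lemma}\label{lem:rec}
Let $\tilde\pi$ be $W$-recurrent and $e_v\in W$.
\begin{enumerate}
\item[\rm(a)] $\Lambda(\tilde\pi^{+\delta};v)\to\Lambda(\tilde\pi;v)$ as $\delta\to0^+$.
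\item[\rm(b)] For each $\lambda<\Lambda(\tilde\pi;v)$ there are $\eta>0$ and $C'$ such that the solutions $\zeta_P$ of \eqref{lin}, with $\tilde\pi^{-\eta}$ in place of $(a,b)$, satisfy $m[\zeta_P](P+Te_v)\ge e^{\lambda T}/C'$ for all $P\in W$ and $T\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an estimate for case (ii) of Definition \ref{def:rec}. Take $A$ with $\tilde a+A\ge1$, and consider the pairs $\pi_k=(e^k(\tilde a+A)-A,\ e^k\tilde b)$. By Picard iteration in \eqref{duhamel}, the corresponding $z_P(Q)$ is a power series in $e^k$ with non-negative coefficients. Its logarithm is therefore convex in $k$. For $T\ge1$ and $|X-vT|\le1$, this logarithm is bounded in absolute value by $CT$ on $|k|\le2$, and so it is $2CT$-Lipschitz on $|k|\le1$. If $\pi'$ is $\tilde\pi^{+\delta}$, or a translate of $\tilde\pi$ within distance $\delta$ of $\tilde\pi$, then $\pi_{-C\delta}\le\pi'\le\pi_{C\delta}$ for small $\delta$. Hence
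\begin{equation}\label{lip}
|\log z'_P(Q)-\log\tilde z_P(Q)|\le C\delta T\qquad\text{for }T\ge1,\ |X-vT|\le1.
\end{equation}

(a) Case (ii) follows from \eqref{lip}. In case (i), the Lipschitz bound of Lemma \ref{lem:upper} is uniform in $\delta$, so we may assume that $E=T_0e_v$ is a period for some $T_0>0$. For $\lambda>\Lambda(\tilde\pi;v)$, let
\[
\psi=\sum_{n\in\Z}e^{\lambda nT_0}\tilde z_{nE}.
\]
This is a positive supersolution, finite by Lemma \ref{lem:upper}, and $\psi(\cdot+E)=e^{\lambda T_0}\psi$. Given any $P,Q$, choose $n$ such that $P+nE$ is later than $Q$ by a time between $1+|P-Q|$ and $1+|P-Q|+T_0$. Then \eqref{super} and Lemma \ref{lem:lin}(ii) give $m[\psi](Q)\le Ce^{C|P-Q|}m[\psi](P)$. Since $m$ is superadditive, Lemma \ref{lem:lin}(iii) holds for $\psi$, and so
\[
\psi(Q)\le Ce^{C|P-Q|}\,m[\psi](P)\qquad\text{for all }P,Q\in\R^2.
\]
By (A2), $\Gamma*\psi\le C_1\psi$. Thus $e^{(1+C_1)\delta t}\psi$ is a supersolution for $\tilde\pi^{+\delta}$, and \eqref{super} gives $\Lambda(\tilde\pi^{+\delta};v)\le\lambda+(1+C_1)\delta$. This proves (a).

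(b) Fix $\delta>0$ with $\lambda+2\delta<\Lambda:=\Lambda(\tilde\pi;v)$. By periodicity or by \eqref{lip}, there are $r>0$ and a set $D\subset W$, within distance $r$ of every point of $W$, such that
\[
m[\tilde z_{P+E}](P+E+Te_v)\ge e^{-\delta T}m[\tilde z_P](P+Te_v)\qquad\text{for }E\in D,\ P\in\R^2,\ T\ge1.
\]
There are arbitrarily large $T_0$, and points $P_0$, with $m[\tilde z_{P_0}](P_0+T_0e_v)\ge e^{(\Lambda-\delta)T_0}$. Put $T_1=T_0+2r+2$. Given $P\in P_0+W$, pick $E\in D$ with $P_0+E$ within distance $r$ of $P+(r+1)e_v$. Apply \eqref{super} along the chain
\[
P,\qquad P_0+E,\qquad P_0+E+T_0e_v,\qquad P+T_1e_v.
\]
By Lemma \ref{lem:lin}(ii), the first and last links cost a factor $c>0$ independent of $P,P_0,T_0$. So we can fix $T_0$ and $P_0$ such that
\[
m[\tilde z_P](P+T_1e_v)\ge ce^{(\Lambda-2\delta)T_0}\ge2e^{\lambda T_1}\qquad\text{for all }P\in P_0+W.
\]
By Lemma \ref{lem:lin}(v), $m[\zeta_P](P+T_1e_v)\ge e^{\lambda T_1}$ for all these $P$ if $\eta$ is small. Iterate this inequality. At the two ends, pass between $W$ and $P_0+W$ at bounded cost using Lemma \ref{lem:lin}(ii).
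\end{proof}

\begin{proposition}\label{prop:local}
Let $\tilde\pi$ be $W$-recurrent and $e_s,e_v\in W$. Take limits componentwise, as $t\to\infty$ and $x/t\to s$. If $\limsup\,[(a,b)-\tilde\pi]\le0$, then $\uL(s,v)\ge-\Lambda(\tilde\pi;v)$. If $\liminf\,[(a,b)-\tilde\pi]\ge0$, then $\oL(s,v)\le-\Lambda(\tilde\pi;v)$.
\end{proposition}

\begin{proof}
In the first case, for each $\delta>0$ there is $r>0$ such that $(a,b)\le\tilde\pi^{+\delta}$ for large $t$ and $|x/t-s|\le r$. Let $(s',v')$ be close to $(s,v)$ and let $h$ be small. Apply Lemma \ref{lem:lin}(iv), with $Y=r/(2\ep)$, to the solutions in the definition of $d_*((1,s'),(1+h,s'+hv'))$. The error is $O(e^{-r/(4\ep)})$. It is negligible, because the solutions are at least $e^{-Ch/\ep}$ by Lemma \ref{lem:lin}(ii). Lemma \ref{lem:upper} gives $d_*/h\ge-\Lambda(\tilde\pi^{+\delta};v)-C|v'-v|$, and Lemma \ref{lem:rec}(a) finishes this case.

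In the second case take $\lambda$ and $\eta$ as in Lemma \ref{lem:rec}(b). Now $(a,b)\ge\tilde\pi^{-\eta}$ for large $t$ in a cone around the ray. For small $h$, the same argument gives $z^\eta_{P'/\ep}(Q'/\ep)\ge\frac12\zeta_{P'/\ep}(Q'/\ep)$ for $P'$ near $e_s$ and $Q'$ near $e_s+he_v$. Apply \eqref{super} along the chain $P'$, $e_s+\theta e_v$, $e_s+(h-\theta)e_v$, $Q'$, dilated by $1/\ep$. This yields $d^*(e_s,e_s+he_v)\le-\lambda(h-2\theta)+C\theta$. Let $\theta\to0$, then $h\to0$, then $\lambda\to\Lambda(\tilde\pi;v)$.
\end{proof}

Applied to the constant pairs $R(s)$ and $\uR(s)$, Proposition \ref{prop:local} and Lemma \ref{lem:const} prove \eqref{sandwich}.

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By Proposition \ref{prop:local}, $\uL(s,v)=\oL(s,v)=-\Lambda(\tilde\pi;v)$ whenever $\tilde\pi$ is a $W$-recurrent profile at $s$ and $e_s,e_v\in W$. In view of Lemma \ref{lem:const} and \eqref{sandwich}, it remains to treat a point $s=\lim s_n$ with $\uR(s_n)\to R(s)$.

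Divide $[\theta_1,\theta_2]\subset(0,\infty)$ geometrically, with ratio tending to $1$. Homogeneity and the triangle inequality give $d^*(\theta_1e_{s_n},\theta_2e_{s_n})\le(\theta_2-\theta_1)\oL(s_n,s_n)$. Take $\theta_1=1+\theta$ and $\theta_2=1+h-\theta$, where $\theta=|s_n-s|+1/n$. By \eqref{dbound} and \eqref{sandwich},
\[
d^*(e_s,(1+h)e_s)\le C\theta+(h-2\theta)L_{\uR(s_n)}(s_n)\to h\,\ell_0(s)\qquad\text{as }n\to\infty.
\]
Hence $\oL(s,s)\le\ell_0(s)\le\uL(s,s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Let $\alpha_j^\pm$ be the constants or almost periodic functions to which $\alpha_j$ is asymptotic at $\pm\infty$. By uniform convergence of the series, each $s>0$ has the profile
\[
\tilde a=\sum_{c_j<s}\alpha_j^+(x-c_jt)+\sum_{c_j>s}\alpha_j^-(x-c_jt)+\sum_{c_j=s}\alpha_j(x-st),
\]
with $\tilde b$ defined likewise. When the limits are constants, it is constant for $s\notin\{c_j\}$ and a function of $x-st$ otherwise. In the almost periodic case, it is almost periodic on $\R^2$ for $s\notin\{c_j\}$ and almost periodic along $\R e_s$ otherwise. Translating by large almost periods along the ray shows that $\inf\tilde b\ge\inf_{t>0}b$. In each case (A5) holds, so Theorems \ref{thm:profile} and \ref{thm:main} apply.
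\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}

(a) Condition \eqref{ae} implies (A5), and it implies (A4) by Lemma \ref{lem:persist}. By \eqref{sandwich}, the Hamiltonians of $\uL$ and $\oL$ equal $H_0$ for a.e. $s$, and $\ell_0(s)\le\uL(s,s)$ for all $s$. So $c_-\le c^\mu[\oL]$ and $c^\mu[\uL]\le c_+$. Apply Theorem \ref{thm:main}(a).

(b) Let $\sigma$ be $(H_0,+\infty)$-admissible. Then $\sigma\le s\sigma'-H_0(s,\sigma')\le\ell_0$ in $\{\sigma>0\}$, outside a null set. Let $\sigma(s)>0$. By \eqref{nopeak} there are $s_n\to s$ outside this null set with $(R_1+R_2)(s_n)\to(R_1+R_2)(s)$. Both $R_i$ are upper semicontinuous, so $R(s_n)\to R(s)$. Hence $\sigma(s)\le\ell_0(s)$. Thus $\sigma$ is $(H_0,\ell_0)$-admissible, and $c_+\le c_-$.

(c) We may assume $c_-<c_+$. We alternate between two environments on longer and longer time intervals, as is done in other settings in \cite{GGN,GGM}. For $k\ge1$ define, componentwise,
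\[
R^{(2k)}(s)=\sup_{s'>0}\{R(s')-k|s-s'|\},\qquad R^{(2k+1)}(s)=\inf_{s'>0}\{R(s')+k|s-s'|\}.
\]
These functions are continuous and uniformly bounded. The even ones decrease to $R$. The odd ones increase to a limit between $\uR$ and $R$. Given times $0=T_2<T_3<\cdots$ tending to infinity, let
\[
(a,b)=R^{(n)}(x/t)\quad\text{for }x>0,\ T_n<t\le T_{n+1},
\]
and $(a,b)=(1,0)$ elsewhere. Take $f_1=(a-u)u$, $f_2=bu$, and any positive $\phi$ satisfying (IC$_\mu$). By comparison, $u\le\max\{\sup\phi,\sup a+\sup b\}$. A small multiple of $\sin(-x/2)$ is a stationary subsolution on $(-2\pi,0)$, so (A3) follows from \eqref{heat}. On $(0,\infty)$, the upper limits of the new coefficients along rays equal $R$, and their lower limits are at least $\uR$. So \eqref{ae} holds for any choice of the times.

Suppose $T_2,\dots,T_n$ are chosen. Let $u_n$ be the solution obtained by putting $T_{n+1}=\infty$. Its environment satisfies (A5), and by \eqref{sandwich} both of its costs equal $L_n(s,v):=L_{R^{(n)}(s)}(v)$ for $s>0$.

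If $n$ is odd, then $R^{(n)}\le R$. By the argument for (b), applied to the continuous function $R^{(n)}$, every $(H_0,+\infty)$-admissible function is $L_n$-admissible. The first part of Theorem \ref{thm:main}(a), which does not use (A4), gives $u_n(t,st)\to0$ for all $s>c_-$.

If $n$ is even, then $R^{(n)}\ge R$. So (A4) holds, and every $L_n$-admissible function is $(H_0,\ell_0)$-admissible. By Theorem \ref{thm:main}(a), the decay rate $\rho^*$ of $u_n$ vanishes on $(0,c_+)$. Lemma \ref{lem:persist} gives $\liminf_{t\to\infty}u_n(t,st)\ge\kappa(s)>0$ for $0<s<c_+$. Here $\kappa(s)$ does not depend on $n$ or on the times, since $R^{(n)}\ge\uR$.

Fix sequences $s_j^-\downarrow c_-$ and $s_j^+\uparrow c_+$ in $(c_-,c_+)$. Choose $T_{n+1}\ge T_n+1$ so large that, at $t=T_{n+1}$ and for all $j\le n$,
\[
u_n(t,s_j^-t)\le1/n\quad\text{if $n$ is odd},\qquad u_n(t,s_j^+t)\ge\kappa(s_j^+)/2\quad\text{if $n$ is even}.
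\]
The final solution $u$ equals $u_n$ for $t\le T_{n+1}$. Hence $\underline c(u)\le s_j^-$ and $\overline c(u)\ge s_j^+$ for every $j$. Together with (a), this proves (c).\qed

\subsection{Proof of Theorems \ref{thm:ode} and \ref{thm:kpp}}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
For $s>0$ and $\sigma\ge0$, the Borel function $p_-$ is positive, because $H_0(s,0)>0$. Where it is finite it is at most $s+C$, because $H_0\ge p^2-A$. It is non-decreasing and left continuous in $\sigma$. So the iterates $\sigma^0=0$, $\sigma^{k+1}(s)=\int_c^sp_-(r,\sigma^k(r))\,dr$ increase to the smallest solution $\sigma_c$.

Let $\sigma$ be non-decreasing, $(H_0,\ell)$-admissible and positive on $(c,\infty)$. Then $\sigma'\ge p_-(s,\sigma)$ a.e. there. By induction $\sigma\ge\sigma^k$, so $\sigma_c\le\sigma$, and $\sigma_c$ has the three listed properties. Conversely, suppose that it has them. Then $\sigma_c$ is locally Lipschitz and strictly increasing, and $s\sigma_c'-H_0(s,\sigma_c')\ge\sigma_c$ a.e. Extended by zero to $[0,c]$, it is admissible.
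\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpp}]
Since $\inf r>0$, (A3) and (A4) hold. By Corollary \ref{cor:sum} the speed is $c^\mu[H_0,\ell]$, where $\ell=s^2/4-r_j$ on $(c_j,c_{j+1})$ and $\ell(c_j)=c_j^2/4-\Lambda_j$. Lower semicontinuity of $\ell$ gives $\Lambda_j\ge\max\{r_{j-1},r_j\}$.

Consider a finite solution of the differential equation in \eqref{odekpp} on $[s_0,c_{j+1})$, where $s_0\ge c_j$. The function $y=(s^2/4-r_j-\sigma)^{1/2}$ satisfies $(y^2)'=y$, so $y(s)\le y(s_0)+(s-s_0)/2$. Hence $\sigma'=s/2-y\ge s_0/2-y(s_0)$, and the affine function with this slope is itself a solution. So $\sigma_c$, as long as it is finite, has the form $q_js-q_j^2-r_j$ on each interval $(c_j,c_{j+1})\cap(c,\infty)$. It is automatically at most $\ell$ there.

For $c_j>c$ put $V=r_{j-1}+(c_j/2-q_{j-1})^2$, where $q_{j-1}\le c_j/2$. Then $\sigma_c(c_j)=c_j^2/4-V$, and the constraint at $c_j$ is $V\ge\Lambda_j$. When it holds, $q_j=c_j/2-\sqrt{V-r_j}$, and $q_j\le p_j$ is equivalent to $V\ge r_j+(c_j/2-p_j)_+^2$. The two conditions together are therefore equivalent to $q_{j-1}\le p_{j-1}$. The condition at infinity is $q_n\le p_n$.

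By downward induction, $c\in[c_j,c_{j+1})$ belongs to the set in Theorem \ref{thm:ode} if and only if $c\ge2\sqrt{r_j}$ and the initial slope $c/2-\sqrt{c^2/4-r_j}$ is at most $p_j$. This is equivalent to $c\ge v_j$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:lin}}\label{app}

(i) If $C_K\ge K^2+A+A\iint\Gamma e^{K|y|}$, then both functions $e^{K\pm KX+C_KT}$ are supersolutions. Apply \eqref{super}.

(ii) This follows from $z_P(t)\ge G_T\mathbf 1_{[x_0-1,x_0+1]}$.

(iii) Let $\omega(y)=e^{-K|y-x|}$ and $N(r)=\int\omega\,z_P(r)\,dy$. For $0<\theta\le1$, the kernel of $G_\theta$ at $x-y$ is at most $C_K\theta^{-1/2}\omega(y)$. By (A2), $\int\omega\,(\Gamma*z_P)(r)\,dy\le C_K\sup_{[r-\tau_0,r]}N$. Use \eqref{duhamel} from the time $\max\{t-1,t_0\}$. If this time is $t_0$, the first term is at most $C_Ke^{-K|X|}\le C_K'N(t_0)$. Since $\theta^{-1/2}$ is integrable, in both cases
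\[
z_P(t,x)\le C_K\sup_{t-1-\tau_0\le r\le t}N(r).
\]
For $r$ in this range, $z_P(t+1)\ge G_{t+1-r}z_P(r)$ gives $m[z_P](t+1,y)\ge C^{-1}\int_{y-1}^{y+1}z_P(r,y')\,dy'$. Multiplying by $\omega(y)$ and integrating, we obtain $N(r)\le C_K\int\omega\,m[z_P](t+1,\cdot)\,dy$.

(iv) The difference $z_P-\tilde z_P$ has zero data. It solves the equation for $(\tilde a,\tilde b)$ with the source $(a-\tilde a)z_P+\Gamma*[(b-\tilde b)z_P]$. By (i) with $K=1$, the source is at most $Ce^{CT-Y}$ up to time $t$. Compare with a function of time alone.

(v) The difference of the two solutions has zero data and a source bounded in absolute value by $C\delta e^{CT}$. Conclude as in (iv).\qed

\end{document}
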